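# A Short Proof of the Optimal Decode-and-Forward Power Policy for Fading Multiaccess Relay Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sankar, Liang, Mandayam, and Poor determined the power policy that maximizes the decode-and-forward sum-rate of a two-user ergodic fading orthogonal multiaccess relay channel. Their policy is found by an ordered search through eleven cases and takes a water-filling or an opportunistic non-water-filling form. A short proof of this theorem is given. The sum-rate is the smallest of four concave bounds, a case records which bounds are smallest, and one supporting hyperplane yields the policies of all the cases at once. The two-user proof needs no polymatroid theory, and it also establishes that an optimal policy exists. For $K$ users, the original list of cases is shown to be incomplete, and the same argument proves the theorem with the missing cases included.

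**Index Terms.** Multiaccess relay channel (MARC), decode-and-forward, ergodic fading, power allocation.

## I. Introduction

In a multiaccess relay channel (MARC), several users send independent messages to one destination and share the help of a relay. Under decode-and-forward (DF) [4], [5], both the relay and the destination recover every message, so the rates must lie in two multiaccess regions at once. When the links fade and the transmitters know the fading state, a single power policy has to serve both receivers.

With one receiver the best policy is classical. A single user water-fills over its fading states [6]. Several users maximize their sum-rate by letting the one with the best scaled gain water-fill in each state [7], [8]. For a relay channel with one user, Liang, Veeravalli, and Poor [9] maximize the smaller of two rates by maximizing a suitable weighted average of them.

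The orthogonal MARC was treated by Sankar, Liang, Mandayam, and Poor [1], following their conference paper [2]. Their main result [1, Theorem 3] finds the two-user optimum by examining two inactive, six boundary, and three active cases in that order. The proof classifies the intersections of two polymatroids, partitions the policies accordingly, and works through the Lagrangians case by case. The same method is applied to compound multiaccess channels in [10]. A journal version appeared as [3]. We have not consulted its text, and our comments concern [1] only.

In this paper the cases are read off after the optimization instead of being imposed before it. One lemma characterizes the maximizers of a minimum of rate bounds. The form of every policy follows from that lemma, and the ordered search is then justified in three short steps. The weighting idea is that of [9, Proposition 1], and the lemma is standard convex duality. Majhi and Mitran [11] also use a single convex program for a MARC sum-rate, in a model whose powers do not depend on the fading state. Our contribution is to reduce the whole theorem to this one step.

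We also treat $K$ users. The extension stated in [1, Theorem 4] fails for three users, because two inactive cases can tie. We give a counterexample and prove a corrected statement. This part uses ideas of Edmonds [12] and Lovász [13], which Cardone, Tuninetti, and Knopp [14] have combined with a minimax argument to study relay scheduling.

Section II contains the model and the lemma. Section III proves the two-user theorem, Section IV treats $K$ users, and Section V concludes. The Appendix shows that the maxima are attained.

## II. Channel Model and Preliminaries

### A. Orthogonal Half-Duplex MARC

The users $\mathcal K=\{1,\dots,K\}$ share a fixed fraction $\theta\in(0,1)$ of the bandwidth, and the relay occupies the remainder $\bar\theta=1-\theta$. The relay $r$ and the destination $d$ observe

$$Y_r=\sum_k H_{r,k}X_k+Z_r,\qquad Y_{d,1}=\sum_k H_{d,k}X_k+Z_{d,1},\qquad Y_{d,2}=H_{d,r}X_r+Z_{d,2}.\tag{1}$$

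The noises are independent unit-variance complex Gaussians. The vector $H$ of gains is stationary and ergodic and is known at every node. Its entries may be dependent, and it need not have a density.

We assume that all power budgets are positive, that no link vanishes almost surely, and that $\mathbb E\ln(1+|H_{m,k}|^2)<\infty$ for every link. These conditions make the rates and water levels in [1] finite. Rates are in nats, and we write $g_{m,k}=|H_{m,k}|^2/\theta$.

A policy assigns powers $P_k(H)\ge0$ with $\mathbb EP_k\le\bar P_k$. For nonempty $A\subseteq\mathcal K$ let

$$R_{A,r}=\theta\,\mathbb E\ln\Big(1+\sum_{k\in A}g_{r,k}P_k\Big),\qquad R_{A,d}=\theta\,\mathbb E\ln\Big(1+\sum_{k\in A}g_{d,k}P_k\Big)+c,\tag{2}$$

where $c=\bar\theta\,\mathbb E\ln(1+|H_{d,r}|^2P_r/\bar\theta)$. Both quantities are zero for $A=\emptyset$.

Let $\mathcal R_m$, $m=r,d$, be the set of nonnegative rate vectors with $\sum_{k\in A}R_k\le R_{A,m}$ for all $A$. The DF region of the policy is $\mathcal R_r\cap\mathcal R_d$, and its *DF sum-rate* is the largest $\sum_kR_k$ in this region. The problem of [1] is to maximize this quantity over all policies.

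For nonnegative $g_k$ and $p_k$ we have

$$0\le\ln\Big(1+\sum_k g_kp_k\Big)\le\ln\Big(1+\sum_k g_k\Big)+\Big(\sum_k p_k\Big)^{1/2}.\tag{3}$$

The bounds (2) are therefore finite for all nonnegative integrable powers. They are concave in the powers and, by dominated convergence, continuous along line segments.

The relay's power enters only through $c$, and increasing $c$ can only enlarge the region. Whatever the users do, it is thus optimal for the relay to maximize $c$. This is point-to-point water-filling [6]:

$$P_r=\Big(\frac{\bar\theta}{\nu_r}-\frac{\bar\theta}{|H_{d,r}|^2}\Big)^+,\qquad \mathbb EP_r=\bar P_r.\tag{4}$$

We fix this choice, so that $c$ is a positive constant. From now on $\mathcal P$ denotes the convex set of user policies $P=(P_1,\dots,P_K)$.

### B. Maximizing a Minimum of Rate Bounds

A *cut* is a set $A\subseteq\mathcal K$. It is *proper* if it is neither $\emptyset$ nor $\mathcal K$. Bounding the users in $A$ at the relay and the others at the destination shows that the DF sum-rate is at most

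$$S_A(P)=R_{A,r}+R_{\mathcal K\setminus A,d}.\tag{5}$$

Given a probability vector $w$ on the cuts and a price vector $\nu$, define for each fading state $h$ the concave function

$$L(h,p)=\theta\sum_Aw_A\Big[\ln\Big(1+\sum_{j\in A}g_{r,j}p_j\Big)+\ln\Big(1+\sum_{j\notin A}g_{d,j}p_j\Big)\Big]-\nu\cdot p,\qquad p\ge0.$$

Up to a constant, $\mathbb EL(H,P(H))$ equals $\sum_Aw_AS_A(P)-\nu\cdot\mathbb EP$. Also $\partial L/\partial p_k=f_k-\nu_k$, where

$$f_k(h,p)=\sum_{A\ni k}\frac{w_A\,\theta g_{r,k}}{1+\sum_{j\in A}g_{r,j}p_j}+\sum_{A\not\ni k}\frac{w_A\,\theta g_{d,k}}{1+\sum_{j\notin A}g_{d,j}p_j}.\tag{6}$$

**Lemma 1.** *Let $I$ be a nonempty family of cuts. Then $\min_{A\in I}S_A$ attains its maximum on $\mathcal P$. A policy $P\in\mathcal P$ is a maximizer if and only if there are a probability vector $w$ on $I$ and prices $\nu_k>0$ such that:*

*(i) $w_A>0$ only if $S_A(P)=\min_{B\in I}S_B(P)$;*

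*(ii) $\mathbb EP_k=\bar P_k$ for every $k$;*

*(iii) almost surely, $f_k(H,P(H))\le\nu_k$ for every $k$, with equality if $P_k(H)>0$.*

*Proof.* Attainment is proved in the Appendix. By concavity, (iii) says exactly that $P(h)$ maximizes $L(h,\cdot)$ for almost every $h$. Hence (i)–(iii) give, for every $Q\in\mathcal P$,

$$\min_{A\in I}S_A(Q)\le\sum_Aw_AS_A(Q)\le\sum_Aw_AS_A(P)+\nu\cdot(\mathbb EQ-\bar P)\le\min_{A\in I}S_A(P).\tag{7}$$

For the converse, define on $[0,\infty)^K\times\mathbb R^I$ the function

$$v(b,z)=\sup\Big\{\min_{A\in I}\big(S_A(Q)+z_A\big):\ Q\ge0,\ \mathbb EQ\le b\Big\},$$

and let $V_I=v(\bar P,0)$. A finite concave function has a supporting hyperplane at each interior point of its domain [15, Theorem 23.4]. So there are $\nu$ and $w$ with

$$v(b,z)\le V_I+\nu\cdot(b-\bar P)+w\cdot z\qquad\text{for all }b,z.$$

Since $v$ is nondecreasing, $\nu\ge0$ and $w\ge0$. Adding a real number $t$ to every $z_A$ adds $t$ to $v$, so $\sum_Aw_A=1$. For any integrable $Q\ge0$, the choice $b=\mathbb EQ$, $z_A=-S_A(Q)$ makes $v(b,z)\ge0$. Therefore

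$$\sum_Aw_AS_A(Q)+\nu\cdot(\bar P-\mathbb EQ)\le V_I.\tag{8}$$

If $P$ is a maximizer, then $S_A(P)\ge V_I$ for all $A\in I$, and $\mathbb EP\le\bar P$. Thus $P$ attains equality in (8). This gives (i), gives $\nu_k(\bar P_k-\mathbb EP_k)=0$, and shows that $P$ maximizes $\mathbb EL(H,Q(H))$ over all integrable $Q\ge0$.

For each rational vector $p\ge0$, the event $L(H,p)>L(H,P(H))$ must then be null, since otherwise we could replace $P$ by $p$ on it. Continuity in $p$ gives (iii). Finally, $f_k>0$ with positive probability, so $\nu_k>0$ and (ii) follows. ∎

## III. Two-User Orthogonal MARC: DF Sum-Rate Optimal Power Policy

Let $K=2$. We label the four cuts as in [1]:

$$S^{(1)}=R_{\{1\},d}+R_{\{2\},r},\quad S^{(2)}=R_{\{1\},r}+R_{\{2\},d},\quad S^{(3a)}=R_{\mathcal K,r},\quad S^{(3b)}=R_{\mathcal K,d}.$$

With $a_A=\min(R_{A,r},R_{A,d})$, the DF sum-rate is $\min(a_{\{1\}}+a_{\{2\}},\,a_{\mathcal K})$. The inequality $(1+x)(1+y)\ge1+x+y$ gives

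$$R_{\{1\},r}+R_{\{2\},r}\ge S^{(3a)},\qquad R_{\{1\},d}+R_{\{2\},d}\ge S^{(3b)}+c.\tag{9}$$

Two of the four sums whose minimum is $a_{\{1\}}+a_{\{2\}}$ are therefore redundant, and the DF sum-rate is

$$S=\min\big(S^{(1)},S^{(2)},S^{(3a)},S^{(3b)}\big).\tag{10}$$

Adding the two inequalities in (9) gives $S^{(1)}+S^{(2)}>S^{(3a)}+S^{(3b)}$. So if one of $S^{(1)},S^{(2)}$ is at most $\min(S^{(3a)},S^{(3b)})$, the other exceeds $\max(S^{(3a)},S^{(3b)})$. The cuts attaining (10) consequently form one of the eleven families below, where $l=1,2$. These are the cases of [1], with their conditions.

| Type | Case | Family $I$ | Conditions |
|---|---|---|---|
| Inactive | $l$ | $\{l\}$ | $S^{(l)}<\min(S^{(3a)},S^{(3b)})$ |
| Boundary | $(l,3a)$ | $\{l,3a\}$ | $S^{(l)}=S^{(3a)}<S^{(3b)}$ |
| Boundary | $(l,3b)$ | $\{l,3b\}$ | $S^{(l)}=S^{(3b)}<S^{(3a)}$ |
| Boundary | $(l,3c)$ | $\{l,3a,3b\}$ | $S^{(l)}=S^{(3a)}=S^{(3b)}$ |
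| Active | $3a$ | $\{3a\}$ | $S^{(3a)}<S^{(3b)}$ |
| Active | $3b$ | $\{3b\}$ | $S^{(3b)}<S^{(3a)}$ |
| Active | $3c$ | $\{3a,3b\}$ | $S^{(3a)}=S^{(3b)}$ |

For an inactive or boundary case, the conditions say exactly that $I$ is the family attaining (10). The active conditions ignore $S^{(1)}$ and $S^{(2)}$, which is why the order of the search matters.

A *candidate* for case $I$ is a policy that maximizes $\min_{i\in I}S^{(i)}$ over $\mathcal P$ and makes the bounds in $I$ equal. By Lemma 1, the candidates are the solutions of (ii) and (iii) whose weights on $I$ are chosen to equalize these bounds. They are the Lagrangian solutions $P^{(i)}$ and $P^{(l,n)}$ of [1, Appendix]. A case *succeeds* if it has a candidate that meets its conditions.

The form of the candidates is read from (iii).

*One cut.* Suppose $I$ consists of a single cut, and let $G$ be the group of users it assigns to receiver $m$. For $k\in G$ we have $f_k=\theta g_{m,k}/D$, with the common denominator $D=1+\sum_{j\in G}g_{m,j}P_j$. Hence only users that maximize $g_{m,k}/\nu_k$ in $G$ can transmit, and $D=\max(1,\max_{k\in G}\theta g_{m,k}/\nu_k)$. When the maximizing user $k$ is unique,

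$$P_k=\Big(\frac{\theta}{\nu_k}-\frac{\theta}{|h_{m,k}|^2}\Big)^+,\qquad P_j=0\quad(j\in G\setminus\{k\}).\tag{11}$$

Tied users share the received power $D-1$. This is *opportunistic water-filling*, and it is ordinary water-filling when $G$ has one member.

*Several cuts.* Put $D_m=1+g_{m,1}P_1+g_{m,2}P_2$. Then (6) becomes

$$f_k=\theta\Big[\frac{w_l\,g_{m,k}}{1+g_{m,k}P_k}+\frac{w_{3a}\,g_{r,k}}{D_r}+\frac{w_{3b}\,g_{d,k}}{D_d}\Big],\tag{12}$$

where $m$ is the receiver to which cut $l$ assigns user $k$, and weights outside $I$ are zero. A user with the strictly smaller ratio $f_k/\nu_k$ has $f_k<\nu_k$ and is silent. Thus

$$\begin{array}{ll}
f_1/\nu_1>f_2/\nu_2: & P_2=0,\quad P_1=\big(\text{root of }f_1|_{P_2=0}=\nu_1\big)^+,\\[2pt]
f_1/\nu_1<f_2/\nu_2: & P_1=0,\quad P_2=\big(\text{root of }f_2|_{P_1=0}=\nu_2\big)^+,\\[2pt]
f_1/\nu_1=f_2/\nu_2: & \text{each transmitting user satisfies }f_k=\nu_k.
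\end{array}\tag{13}$$

Here $(\text{root})^+$ is the positive root if there is one, and zero otherwise. This is the *opportunistic non-water-filling* rule of [1, Appendix]. The name refers to the several denominators in (12), which in general prevent a reduction to (11).

**Theorem 1** ([1, Theorem 3]). *Examine the inactive cases, then the boundary cases, and then the active cases, stopping at the first that succeeds. Some case succeeds, and any candidate with which the search stops maximizes the DF sum-rate. The relay water-fills according to (4), and the users behave as follows.*

- *Inactive cases: one user water-fills on its link to the relay, and the other on its link to the destination.*
- *Active cases: the users water-fill opportunistically toward the relay in case $3a$ and toward the destination in case $3b$. In case $3c$ they follow (13), which involves their gains at both receivers.*
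- *Boundary cases: the users follow (13).*

*Proof.* The forms were derived above. By Lemma 1, $S$ has a maximizer $P^*$. Let $V=S(P^*)$.

*Step 1: Every optimal policy makes its own case succeed.* Let $P$ be optimal, and let $I$ be the family attaining (10) at $P$. Lemma 1, applied to all four cuts, gives (i)–(iii) with weights supported on $I$. The same lemma, applied to $I$, shows that $P$ is a candidate for case $I$. It meets the conditions of that case by the choice of $I$.

*Step 2: An inactive or boundary success is optimal.* If a candidate $Q$ meets the conditions of such a case $I$, then

$$S(Q)=\min_{i\in I}S^{(i)}(Q)\ge\min_{i\in I}S^{(i)}(P^*)\ge V.$$

*Step 3: If all those cases fail, an active success is optimal.* Put $M=\min(S^{(3a)},S^{(3b)})$ and $N=\min(S^{(1)},S^{(2)})$. By Step 1, $N>V$ at every optimal policy.

Let $Q$ be a candidate that meets an active condition. The computation in Step 2 gives $M(Q)\ge V$. By concavity, $M\ge V$ on the whole segment from $P^*$ to $Q$. If $N(Q)\le V$, then by continuity some point of this segment has $N=V$. That point is optimal, which is a contradiction. Hence $N(Q)>V$ and $S(Q)\ge V$. ∎

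**Remark 1.** A candidate also solves the equality-constrained problem by which [1] first introduces its case. The Lagrangian description, with nonnegative weights, is the one that gives the stopping rule its meaning. Indeed, the constraint of case $(1,3c)$ is identical to its case condition, and silencing every transmitter, including the relay, satisfies it. A solution of the bare constrained problem would therefore pass the test on every channel.

**Remark 2.** The proof does not need candidates to be unique, but they are unique when the users' gains have a joint density. If $P$ and $Q$ are candidates for one case, equality in (7) forces both to maximize the same $L(h,\cdot)$ almost surely. By strict concavity of the logarithm, they agree in every received power that carries positive weight, and hence also in $\nu\cdot p$. These linear forms have rank two almost surely, so $P=Q$.

**Remark 3.** The third line of (13) appears in the Appendix of [1] but not in the summary in its Section IV. It cannot be dropped, even when the gains have a density.

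Take $(g_{r,1},g_{r,2})=(3,2)$, $(g_{d,1},g_{d,2})=(1,2)$, $w_{3a}=w_{3b}=1/2$, and $\nu=\theta(3/8,5/12)$. Then $L$ is strictly concave and is maximized at $p=(1,1)$. With $c=\theta\ln(3/2)$, the bounds $S^{(1)},S^{(2)},S^{(3a)},S^{(3b)}$ equal $\theta\ln9$, $\theta\ln18$, $\theta\ln6$, $\theta\ln6$.

Now give the gains a density concentrated near these values, keep $w$ and $\nu$, and let $P(h)$ maximize $L(h,\cdot)$. Set $\bar P=\mathbb EP$, and choose $\bar P_r$ so that $S^{(3a)}=S^{(3b)}$. By continuity, $S^{(1)}$ and $S^{(2)}$ remain larger, and both powers remain positive. By (7), $P$ is the only optimal user policy, and both users transmit in every state.

## IV. $K$-User Generalization

### A. Sum-Rate and Chains of Cuts

A *chain* is a family of cuts totally ordered by inclusion. For $\mu\in[0,1]^K$, let $w^\mu_A$ be the length of the set of $t\in[0,1)$ for which $\{k:\mu_k>t\}=A$. Then $w^\mu$ is a probability vector supported on a chain, and $\sum_{A\ni k}w_A^\mu=\mu_k$.

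Part (a) of the next lemma is Edmonds' intersection formula [12], and part (b) is a standard property of the Lovász extension [13]. We prove both by the usual greedy construction.

**Lemma 2.** *Let $P\ge0$ be integrable.*

*(a) The DF sum-rate of $P$ equals $\min_AS_A(P)$.*

*(b) If $w$ is a probability vector on the cuts and $\mu_k=\sum_{A\ni k}w_A$, then $\sum_Aw^\mu_AS_A(P)\le\sum_Aw_AS_A(P)$.*

*Proof.* Fix $\mu$, number the users so that $\mu_1\ge\dots\ge\mu_K$, and put

$$x_k=R_{\{1,\dots,k\},r}-R_{\{1,\dots,k-1\},r},\qquad y_k=R_{\{k,\dots,K\},d}-R_{\{k+1,\dots,K\},d}.$$

Adding a user to a set increases either bound in (2), and the increase is no larger when the set is larger. This follows from concavity of the logarithm, since $c$ only enlarges the increase from the empty set. Thus

$$0\le x_k\le R_{B\cap\{1,\dots,k\},r}-R_{B\cap\{1,\dots,k-1\},r}\qquad(k\in B).$$

Summing over $k\in B$ shows that $x\in\mathcal R_r$. Likewise $y\in\mathcal R_d$. Hence $T_A=\sum_{k\in A}x_k+\sum_{k\notin A}y_k$ is at most $S_A(P)$. Equality holds when $A$ is an initial segment of the users, in particular on the support of $w^\mu$. Therefore

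$$\mu\cdot x+(\mathbf 1-\mu)\cdot y=\sum_Aw^\mu_AT_A=\sum_Aw_A^\mu S_A(P).\tag{14}$$

In the setting of (b), the left side also equals $\sum_Aw_AT_A$, which proves (b).

For (a), the componentwise minimum of any $x\in\mathcal R_r$ and $y\in\mathcal R_d$ lies in both regions. By von Neumann's minimax theorem for a function that is affine in each of two variables ranging over polytopes, the DF sum-rate is

$$\max_{x,y}\min_{\mu\in[0,1]^K}\big[\mu\cdot x+(\mathbf 1-\mu)\cdot y\big]=\min_{\mu\in[0,1]^K}\max_{x,y}\big[\mu\cdot x+(\mathbf 1-\mu)\cdot y\big].$$

By (14), this is at least $\min_AS_A(P)$. The reverse inequality was noted at (5). ∎

### B. Optimal Policies

We now take the cases to be the nonempty chains $I$. A case is *inactive* if it consists of one proper cut, *active* if $I\subseteq\{\emptyset,\mathcal K\}$, and a *boundary* case otherwise.

The active conditions compare $S_{\mathcal K}$ with $S_\emptyset$, as before. The condition for any other case is that $I$ be a maximal chain among the cuts attaining $\min_AS_A$. Candidates and success are defined as in Section III. For $K=2$ this reproduces the table.

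**Theorem 2.** *For every $K\ge2$, the search through the inactive, boundary, and active cases, in that order, stops at a policy that maximizes the DF sum-rate. The relay water-fills according to (4), and the users behave as follows.*

- *If the case consists of one cut $A$, the users in $A$ water-fill opportunistically toward the relay, and the others toward the destination.*
- *In every other case, only users maximizing $f_k/\nu_k$ transmit. Their powers solve $f_k=\nu_k$, with $f_k$ given by (6) and weights supported on the chain.*

*Proof.* The forms follow from (iii) as in Section III. By Lemma 2(a), the objective is $\min_AS_A$.

Apply the proof of Lemma 1 to the family of all cuts. Lemma 2(b) allows us to replace $w$ by $w^\mu$ in (8), and the rest of that proof uses only (8). So every optimal $P$ satisfies (i)–(iii) with weights on a chain.

Extend this chain to a maximal chain $I$ among the cuts attaining $\min_AS_A(P)$. By Lemma 1, $P$ is a candidate for $I$, and it meets the conditions of $I$. Every cut is comparable with $\emptyset$ and $\mathcal K$, so $I$ can be active only if no proper cut attains the minimum.

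This establishes Step 1. Steps 2 and 3 apply unchanged, with $N$ the minimum of $S_A$ over the proper cuts. ∎

**Remark 4.** If some link vanishes almost surely, this argument still validates the search, provided Lemma 1 allows $\nu_k=0$ and requires (ii) only when $\nu_k>0$. A user with zero price has $f_k=0$ almost surely, and the formulas apply to the remaining users.

### C. The Additional Cases Are Needed

In [1, Theorem 4], a case contains at most one proper cut, and an inactive case is tested only against $S_\emptyset$ and $S_{\mathcal K}$. The following three-user channel shows that this is not enough.

There are four equally likely states. In each state, only one user has nonzero gains.

| State | User $k$ | $(g_{r,k},g_{d,k})$ |
|---|---|---|
| 1 | 1 | $(1,31)$ |
| 2 | 2 | $(31,1)$ |
| 3 | 3 | $(1,0)$ |
| 4 | 3 | $(0,1)$ |

Let $\bar P=(1/4,1/4,1/2)$. Measure rates in units of $(\theta/4)\ln2$, and choose the relay's budget so that $c=1$.

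Every bound is maximized for users 1 and 2 by spending unit power in their own states. User 3 spends $s$ in state 3 and $2-s$ in state 4. Then

$$S_{\{1\}}=3+\log_2(3-s),\qquad S_{\{1,3\}}=3+\log_2(1+s).$$

Every other cut includes a link of gain 31, so its bound is at least 5. The optimal sum-rate is therefore 4, attained only at $s=1$, where the two proper cuts above tie.

Every inactive candidate has $s\in\{0,2\}$ and sum-rate 3. The candidate for the cut $\{1\}$ passes the test of [1], since $3+\log_23<5$. The search of [1] thus stops at a suboptimal policy, and none of its cases describes the optimum. Theorem 2 finds the optimum in the boundary case $\{\{1\},\{1,3\}\}$.

## V. Concluding Remarks

The DF sum-rate problem is governed by a price $\nu_k$ for each user's power and by the share $\mu_k$ of that user's rate that is charged to the relay. For two users, $\mu$ lies in the unit square. Dividing the square along the diagonal $\mu_1=\mu_2$ produces four vertices, five edges, and two triangles, which correspond to the eleven cases. The vertices give water-filling, and the edges and triangles give the mixed rule (13).

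We have not revisited the rate-region analysis, the outer bounds, or the iterative numerical routine of [1]. None of them is needed for Theorems 1 and 2.

## Appendix: Attainment of the Maximum in Lemma 1

We use the convexity device of Delbaen and Schachermayer [16, Lemma A1.1]. Let

$$V_I=\sup_{\mathcal P}\min_{A\in I}S_A,\qquad \mathcal P_n=\Big\{P\in\mathcal P:\min_{A\in I}S_A(P)\ge V_I-1/n\Big\}.$$

The sets $\mathcal P_n$ are nonempty, convex, and decreasing. Put $\Phi(P)=\sum_k\mathbb Ee^{-P_k}$. The numbers $m_n=\inf_{\mathcal P_n}\Phi$ are nondecreasing and bounded, so they converge. Choose $P^n\in\mathcal P_n$ with $\Phi(P^n)\le m_n+1/n$.

For $j\ge n$, the midpoint of $P^n$ and $P^j$ lies in $\mathcal P_n$. Hence

$$\sum_k\mathbb E\big(e^{-P_k^n/2}-e^{-P_k^j/2}\big)^2=\Phi(P^n)+\Phi(P^j)-2\Phi\Big(\frac{P^n+P^j}{2}\Big)\le m_j-m_n+\frac2n.$$

Each sequence $e^{-P^n_k/2}$ is thus Cauchy in $L^2$. A subsequence of $P^n$ therefore converges almost surely to some $P$ with values in $[0,\infty]^K$. Fatou's lemma gives $P\in\mathcal P$.

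By (3), the integrands in (2) are bounded by a fixed integrable variable plus a sequence that is bounded in $L^2$. They are therefore uniformly integrable, and $S_A(P^n)\to S_A(P)$ along the subsequence for every $A$. Thus $P$ attains $V_I$. ∎
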